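\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\h}{\mathcal H}
\newcommand{\kh}{\mathcal K}
\DeclareMathOperator{\covol}{covolume}

\begin{document}

\title{Bergman space zero sets, Fuchsian groups and polar decomposition.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a Fuchsian group of finite covolume. Jones proved that a non-zero function in the weighted Bergman space $A^2_\alpha$ can vanish on a free orbit of $\Gamma$ exactly when $\alpha>4\pi/\covol(\Gamma)-1$. We give a short self-contained proof. Both implications, the critical weight included, follow from one identity for the polar part of the operator that restricts functions to the orbit. We use neither von Neumann algebras nor ordered groups. The same argument handles several orbits, fixed points and multiple zeros.
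\end{abstract}

\maketitle

\section{Introduction}

For $\alpha>-1$ the weighted Bergman space $A^2_\alpha$ consists of the holomorphic functions $f$ on the unit disc $\D$ with $\int_\D|f(w)|^2(1-|w|^2)^\alpha\,dxdy<\infty$. In Hardy space the Blaschke condition decides whether a non-zero function can vanish on a given set. Nothing so simple is known for $A^2_\alpha$, but for the orbits of a Fuchsian group there is an exact answer.

By a Fuchsian group we mean a discrete group $\Gamma$ of holomorphic automorphisms of $\D$ whose quotient has finite hyperbolic area (curvature $-1$). This area is written $\covol(\Gamma)$. Our purpose is to give a simple proof of the following result, Theorem 1.1 of \cite{jones}.

\begin{theorem}[Jones]\label{main}
Let $\Gamma$ be a Fuchsian group and let $z\in\D$ have trivial stabiliser in $\Gamma$. Some non-zero $f\in A^2_\alpha$ vanishes on $\Gamma(z)$ if and only if
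$$\alpha>\frac{4\pi}{\covol(\Gamma)}-1.$$
\end{theorem}

\noindent(Jones states it in the upper half plane, which is equivalent by the Cayley transform.) The most general version in \cite{jones}, with several orbits, stabilisers and multiplicities, is proved below as Theorem \ref{general}.

Away from the critical weight the result goes back to Perelomov \cite{per}, who used automorphic forms, and to Kelly-Lyth \cite{kl}, who combined lattice point estimates with Seip's density theorems \cite{seip}. The only earlier proof we know that includes the critical weight is Jones's. He makes $A^2_\alpha$ a module over a II$_1$ factor and calculates its von Neumann dimension. Following a suggestion of McMullen, he gets the existence of $f$ by comparison with the submodule generated by a reproducing kernel. The converse is the harder half. For it he passes to a free or surface subgroup of finite index, invokes the left orderability of such groups, and uses an order to construct a wandering subspace.

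We work instead with the operator $R$ which restricts a function to the orbit. If a non-zero $f$ vanishes on the orbit, dividing out one of its zeros leaves a function vanishing at every point of the orbit but one. Thus
\begin{center}
\emph{$R$ is injective or has dense range.}
\end{center}
So if $W$ is the partial isometry in the polar decomposition of $R$, then $W$ or $W^*$ is an isometry. For a finite matrix $W$ one would now compare the numbers of rows and columns by adding up the $|W_{ij}|^2$ in two ways. The same count, made modulo $\Gamma$, is formula \eqref{key} below, and it proves the theorem. Of operator theory we need only the square root of a positive operator. Of $\Gamma$ we need only that it acts properly discontinuously and has a fundamental domain of finite area.

The separate ingredients are not new. Dividing out zeros is a classical device, and Jones uses it to show that his wandering subspace is large enough \cite[Section 6]{jones}. Formula \eqref{key} is a concrete case of the principle, familiar from Atiyah's $L^2$ index theorem \cite{atiyah}, that the initial and final spaces of an equivariant partial isometry have the same von Neumann dimension. The closest work in method is that of Romero and van Velthoven \cite{rv}. Inspired by an argument of Janssen for Gabor frames, they use polar decomposition and integration over a fundamental domain to prove the density theorem for lattice orbits of discrete series representations. That theorem contains the existence half of \ref{main}, and our argument for that half is a streamlined special case of their method. Stabilisers are treated in \cite{cv} with von Neumann algebras, and in \cite{vv} by elementary means for frames and Riesz sequences. The contribution here is to combine the alternative above with the exact identity \eqref{key}. This replaces the whole argument with orders and subgroups, and gives both halves and the critical case at once.

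\section{Background on polar decomposition.}

Inner products are linear in the first variable. We include the usual proof of the one fact we need.

\begin{proposition}\label{polar}
Let $R:\h\to\kh$ be a bounded operator between Hilbert spaces. There is an operator $W:\h\to\kh$ such that
\begin{enumerate}
\item[(i)] $W$ is zero on $\ker R$ and maps $(\ker R)^\perp$ isometrically onto $\overline{R\h}$;
\item[(ii)] $WU=LW$ whenever $U$ and $L$ are unitaries with $RU=LR$.
\end{enumerate}
In particular $\|W\|\le1$, $W$ is an isometry if $R$ is injective, and $W^*$ is an isometry if $R$ has dense range.
\end{proposition}

\begin{proof}
Put $|R|=(R^*R)^{1/2}$. Then $\||R|f\|=\|Rf\|$ for all $f$, so $|R|f\mapsto Rf$ extends to an isometry of $\overline{|R|\h}=(\ker R)^\perp$ onto $\overline{R\h}$. Extend it by zero on $\ker R$ to get $W$. If $RU=LR$ then $U$ preserves $\ker R$ and $U^*R^*RU=R^*R$, so $U$ commutes with $|R|$. Hence $WU|R|=RU=LR=LW|R|$. Both $WU$ and $LW$ vanish on $\ker R$, so they are equal.
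\end{proof}

We call $W$ the \emph{polar part} of $R$.

\section{Fuchsian groups and Bergman kernels on $\D$.}\label{bergman}

Everything in this section is standard. Put $s=\alpha+2>1$ and $\h=A^2_{s-2}$, and write
$$dm=\frac{s-1}{4\pi}\cdot\frac{4\,dxdy}{(1-|w|^2)^2},\qquad [f](w)=|f(w)|^2(1-|w|^2)^s.$$
Thus $m$ is a multiple of hyperbolic area. We normalise the norm of $\h$ by $\|f\|^2=\int_\D[f]\,dm$, so that $\|1\|=1$.

Let $B(a,r)$ be the open hyperbolic disc with centre $a$ and radius $r$. If $f(\zeta)=\sum b_k\zeta^k$, integration in polar coordinates gives
\begin{equation}\label{monomials}
\int_{B(0,r)}[f]\,dm=\sum_{k\ge0}|b_k|^2\int_{B(0,r)}[\zeta^k]\,dm\qquad(0<r\le\infty).
\end{equation}
In particular the monomials are an orthogonal basis of $\h$, and $\langle f,1\rangle=f(0)$.

For each automorphism $g$ of $\D$ set $U_gf=((g^{-1})')^{s/2}\,(f\circ g^{-1})$, with any fixed holomorphic branch of the power. The identity $1-|g(w)|^2=|g'(w)|(1-|w|^2)$ gives
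\begin{equation}\label{covariance}
[U_gf](gw)=[f](w).
\end{equation}
Since $m$ is invariant, $U_g$ is an isometry of $\h$. It is unitary because $U_gU_{g^{-1}}$ is a scalar by the chain rule.

For $w\in\D$ let $g_w(\zeta)=(\zeta+w)/(1+\bar w\zeta)$ and $e_w=U_{g_w}1$. This unit vector is the normalised reproducing kernel at $w$. Indeed $\langle f,e_w\rangle=(U_{g_w}^{-1}f)(0)$, so by \eqref{covariance}
\begin{equation}\label{kernel}
|\langle f,e_w\rangle|^2=[f](w),\qquad\text{and hence}\qquad\int_\D|\langle f,e_w\rangle|^2\,dm(w)=\|f\|^2.
\end{equation}
By \eqref{covariance} and \eqref{kernel}, $|\langle U_ge_w,e_{gw}\rangle|^2=[e_w](w)=1$. Therefore
\begin{equation}\label{phase}
U_ge_w=c(g,w)\,e_{gw}\qquad\text{with }|c(g,w)|=1.
\end{equation}

\begin{lemma}\label{divide}
If $f\in\h$ vanishes to order at least $k$ at $a\in\D$, then $f/(\zeta-a)^k\in\h$.
\end{lemma}

\begin{proof}
The quotient is holomorphic. It is bounded on a small closed disc about $a$, and outside that disc its modulus is at most a constant times $|f|$.
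\end{proof}

Now let $\Gamma$ be a Fuchsian group. Its stabilisers are finite, its orbits have no accumulation point in $\D$, and it has a fundamental domain $F$, whose translates $\gamma F$ partition $\D$ up to null sets (see \cite{beardon}). We have
\begin{equation}\label{volume}
m(F)=\frac{s-1}{4\pi}\covol(\Gamma),
\end{equation}
so the inequality in \ref{main} says that $m(F)>1$.

If $S$ is a finite union of orbits, there is an $r>0$ for which the discs $B(a,r)$, $a\in S$, are disjoint. To see this, pick one point from each orbit and choose $r$ so that each of them is at distance at least $2r$ from the rest of $S$. By invariance the same holds for every point of $S$.

\section{Proof of the main theorem.}\label{proof}

Let $S=\Gamma(z)$ and let $(\delta_a)_{a\in S}$ be the standard basis of $\ell^2(S)$. Define
$$R:\h\to\ell^2(S),\qquad Rf=\sum_{a\in S}\langle f,e_a\rangle\,\delta_a.$$
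To see that $R$ is bounded, take $r$ as above. There is a constant $C$ with
$$|\langle f,e_a\rangle|^2=[f](a)\le C\int_{B(a,r)}[f]\,dm\qquad(f\in\h,\ a\in\D).$$
For $a=0$ this follows by keeping only the first term of \eqref{monomials}, and \eqref{covariance} carries it to every $a$. Summing over $S$ gives $\|Rf\|^2\le C\|f\|^2$.

By \eqref{kernel}, $\ker R$ consists of the functions vanishing on $S$. So we have to show that $\ker R\ne0$ if and only if $m(F)>1$. Let $W$ be the polar part of $R$.

\begin{lemma}\label{count}
We have
\begin{equation}\label{key}
\int_F\|We_w\|^2\,dm(w)=\|W^*\delta_z\|^2.
\end{equation}
\end{lemma}

\begin{proof}
For $\gamma\in\Gamma$ define a unitary $L_\gamma$ on $\ell^2(S)$ by $L_\gamma\delta_a=c(\gamma,a)\delta_{\gamma a}$. By \eqref{phase}, $\langle U_\gamma f,e_{\gamma a}\rangle=c(\gamma,a)\langle f,e_a\rangle$, that is, $RU_\gamma=L_\gamma R$. Hence $WU_\gamma=L_\gamma W$ by \ref{polar}, and
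$$|\langle We_{\gamma w},\delta_{\gamma a}\rangle|=|\langle WU_\gamma e_w,L_\gamma\delta_a\rangle|=|\langle We_w,\delta_a\rangle|.$$
As $\gamma$ runs through $\Gamma$, the point $\gamma^{-1}z$ runs once through $S$. All terms being non-negative, we may exchange sum and integral:
\begin{align*}
\int_F\|We_w\|^2\,dm(w)&=\sum_{\gamma\in\Gamma}\int_F|\langle We_w,\delta_{\gamma^{-1}z}\rangle|^2\,dm(w)\\
&=\sum_{\gamma\in\Gamma}\int_F|\langle We_{\gamma w},\delta_z\rangle|^2\,dm(w)
=\int_\D|\langle e_w,W^*\delta_z\rangle|^2\,dm(w).
\end{align*}
The last integral is $\|W^*\delta_z\|^2$ by \eqref{kernel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $\ker R=0$. Then $W$ is an isometry, and \eqref{key} gives
$$m(F)=\|W^*\delta_z\|^2\le1.$$

Suppose instead that $\ker R$ contains a unit vector $f$. Given $a\in S$, let $k$ be the order of the zero of $f$ at $a$. The function $f/(\zeta-a)^k$ is in $\h$ by \ref{divide}, and it vanishes at every point of $S$ except $a$. So $R$ sends it to a non-zero multiple of $\delta_a$. Thus $R$ has dense range and $W^*$ is an isometry. Also $Wf=0$ and $\|W\|\le 1$, so
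$$\|We_w\|^2\le\|e_w-\langle e_w,f\rangle f\|^2=1-[f](w).$$
Since $[f]>0$ almost everywhere, \eqref{key} now gives
\[
1=\|W^*\delta_z\|^2\le m(F)-\int_F[f]\,dm<m(F).\qedhere
\]
\end{proof}

\begin{remark}
At the critical weight $m(F)=1$, the theorem shows that $W$ is an isometry. By \eqref{key}, $\xi=W^*\delta_z$ is then a unit vector, so $W\xi=\delta_z$ and $WU_\gamma\xi=c(\gamma,z)\delta_{\gamma z}$. Hence $W$ is unitary and $(U_\gamma\xi)_{\gamma\in\Gamma}$ is an orthonormal basis of $\h$. Expanding $e_w$ in this basis gives $\sum_\gamma[\xi](\gamma w)=1$ for all $w$. In the language of \cite{jones}, $\xi$ is both wandering and tracelike. Jones deduced the existence of such vectors from von Neumann dimension and asked for an explicit one. We do not pursue that question. For $PSL_2(\mathbb Z)$ see Abreu \cite{abreu}, who constructs a computable vector using orthonormalisation, and Diamantis and Rolen \cite{dr}, who use \ref{main} as an input.
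\end{remark}

\section{Fixed points and multiple zeros.}

For the general statement, Theorem 8.1 of \cite{jones}, we replace the line $\mathbb Ce_a$ by a finite dimensional space and repeat the argument.

\begin{theorem}[Jones]\label{general}
Let $\Gamma$ be a Fuchsian group, let $z_1,\dots,z_n\in\D$ lie in distinct orbits and have stabilisers $\Gamma_1,\dots,\Gamma_n$, and let $v_1,\dots,v_n$ be positive integers. Some non-zero $f\in A^2_{s-2}$ vanishes to order at least $v_i$ at each point of $\Gamma(z_i)$, for every $i$, if and only if
$$s>1+\frac{4\pi}{\covol(\Gamma)}\sum_{i=1}^n\frac{v_i}{|\Gamma_i|}.$$
\end{theorem}

\begin{proof}
Put $d=\sum_iv_i/|\Gamma_i|$. By \eqref{volume} the inequality says that $m(F)>d$. Let $S$ be the union of the orbits and set $v(a)=v_i$ for $a\in\Gamma(z_i)$. Let $P_a$ be the orthogonal projection of $\h$ onto
$$E_a=U_{g_a}\operatorname{span}\{1,\zeta,\dots,\zeta^{v(a)-1}\}.$$
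Then $\dim E_a=v(a)$, and $P_af=0$ exactly when $f$ vanishes to order at least $v(a)$ at $a$. This description of $\ker P_a$ shows that $P_{\gamma a}U_\gamma=U_\gamma P_a$ for $\gamma\in\Gamma$.

Form the external Hilbert space direct sum $\kh=\bigoplus_{a\in S}E_a$ and define
$$R:\h\to\kh,\qquad Rf=(P_af)_{a\in S}.$$
Take $r$ as at the end of Section \ref{bergman}. Applying \eqref{monomials} to $U_{g_a}^{-1}f$ and keeping the first $v(a)$ terms gives $\|P_af\|^2\le C\int_{B(a,r)}[f]\,dm$, where $C$ depends only on $s$, $r$ and $\max v_i$. So $R$ is bounded. We must show that $\ker R\ne0$ if and only if $m(F)>d$.

Let $W$ be the polar part of $R$ and write $Wf=(W_af)_{a\in S}$. The unitary $L_\gamma$ on $\kh$ given by $(L_\gamma\eta)_{\gamma a}=U_\gamma\eta_a$ satisfies $RU_\gamma=L_\gamma R$. So $WU_\gamma=L_\gamma W$, and by \eqref{phase}
$$\|W_{\gamma a}e_{\gamma w}\|=\|W_ae_w\|.$$
Choose an orthonormal basis $\delta_{i,1},\dots,\delta_{i,v_i}$ of the summand $E_{z_i}$ of $\kh$. As $\gamma$ runs through $\Gamma$, the point $\gamma^{-1}z_i$ visits each point of its orbit $|\Gamma_i|$ times. The calculation in \ref{count} therefore becomes
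\begin{equation}\label{key2}
\begin{split}
\int_F\|We_w\|^2\,dm(w)&=\sum_{i=1}^n\frac1{|\Gamma_i|}\int_\D\|W_{z_i}e_w\|^2\,dm(w)\\
&=\sum_{i=1}^n\frac1{|\Gamma_i|}\sum_{j=1}^{v_i}\|W^*\delta_{i,j}\|^2.
\end{split}
\end{equation}
The second equality uses $\|W_{z_i}e_w\|^2=\sum_j|\langle e_w,W^*\delta_{i,j}\rangle|^2$ and \eqref{kernel}.

If $\ker R=0$, the left side of \eqref{key2} is $m(F)$ and the right side is at most $d$. So $m(F)\le d$.

Suppose $\ker R$ contains a unit vector $f$. Fix $a\in S$ and let $k\ge v(a)$ be the order of the zero of $f$ at $a$. By \ref{divide} the functions $pf/(\zeta-a)^k$, with $p$ a polynomial of degree less than $v(a)$, form a subspace of $\h$ of dimension $v(a)$. Every $P_b$ with $b\ne a$ is zero on this subspace. The projection $P_a$ is injective on it, since a non-zero $p$ cannot vanish to order $v(a)$ at $a$. So the range of $R$ contains the whole summand $E_a$. Thus $R$ has dense range, $W^*$ is an isometry, and the right side of \eqref{key2} equals $d$. As in Section \ref{proof}, the left side is at most $m(F)-\int_F[f]\,dm$. Hence $d<m(F)$.
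\end{proof}

\begin{thebibliography}{99}

\bibitem{abreu} L. D. Abreu, \emph{A computable wandering and tracelike vector for modular orbits in the Bergman space}, arXiv:2609.30014 (2026).

\bibitem{atiyah} M. F. Atiyah, \emph{Elliptic operators, discrete groups and von Neumann algebras}, Ast\'erisque \textbf{32--33} (1976), 43--72.

\bibitem{beardon} A. F. Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem{cv} M. Caspers and J. T. van Velthoven, \emph{Density conditions with stabilizers for lattice orbits of Bergman kernels on bounded symmetric domains}, Math. Z. \textbf{302} (2022), 609--628.

\bibitem{dr} N. Diamantis and L. Rolen, \emph{On a question of Jones on tracelike vectors, cusp forms, and von Neumann algebras}, arXiv:2609.39904 (2026).

\bibitem{jones} V. F. R. Jones, \emph{Bergman space zero sets, modular forms, von Neumann algebras and ordered groups}, Enseign. Math. \textbf{69} (2023), 5--36. Numbering follows arXiv:2006.16419.

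\bibitem{kl} D. Kelly-Lyth, \emph{Uniform lattice point estimates for co-finite Fuchsian groups}, Proc. London Math. Soc. (3) \textbf{78} (1999), 29--51.

\bibitem{per} A. M. Perelomov, \emph{Coherent states for the Lobachevskian plane}, Funct. Anal. Appl. \textbf{7} (1973), 215--222.

\bibitem{rv} J. L. Romero and J. T. van Velthoven, \emph{The density theorem for discrete series representations restricted to lattices}, Expo. Math. \textbf{40} (2022), 265--301; arXiv:2003.08347.

\bibitem{seip} K. Seip, \emph{Beurling type density theorems in the unit disk}, Invent. Math. \textbf{113} (1993), 21--39.

\bibitem{vv} J. T. van Velthoven, \emph{Density conditions with stabilisers for lattice orbits of discrete series representations}, arXiv:2505.03417 (2025).

\end{thebibliography}

\end{document}
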